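# Gadre's law for cusp excursions, without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadre proved that along a typical Teichmüller geodesic, the sum of the excursions up to time $T$, with the largest removed, is asymptotic to $2\epsilon cT\log T$, where $c$ is a Siegel–Veech constant. We give a short proof from his regularity hypothesis and textbook analysis. It uses no rate of mixing, no classification of invariant measures and no counting theorem for saddle connections. The same argument proves his theorem for non-uniform lattices, and it applies to any ergodic probability-preserving action of $SL(2,\mathbb R)$.

## 1. Introduction

### Previous results

Diamond and Vaaler [DV] proved that the partial quotients of almost every real number satisfy
$$\sum_{i\le n}a_i-\max_{i\le n}a_i\sim \frac{n\log n}{\log 2}.$$
Such trimmed laws are known for independent variables (Mori [Mo]) and for $\psi$-mixing processes (Aaronson–Nakada [AN]). Recently Auer and Liu [AL] proved them for observables with a point singularity over exponentially mixing maps of compact manifolds.

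Gadre [Ga] proved the following two theorems. The first is his main theorem. Excursions are defined below.

**Theorem A.** *Let $\mu$ be a regular ergodic $SL(2,\mathbb R)$-invariant probability measure on a stratum of unit-area quadratic differentials. Let $V$ be an $SL(2,\mathbb R)$-equivariant choice of saddle connection holonomies, and let $\epsilon>0$. For $\mu$-almost every $q$, the excursions of the Teichmüller ray of $q$ in the horoballs $\{\text{length}^2\le\epsilon\}$ of $V$ satisfy*
$$\lim_{T\to\infty}\frac{(\text{sum of the excursions up to time }T)-(\text{the largest of them})}{T\log T}=2\epsilon\,c(V,\mu).$$

As in [Ga], a family of parallel saddle connections gives one horoball, that of its shortest member. The constant $c(V,\mu)$ is the corresponding Siegel–Veech constant: the surfaces with a vector of $V$ of squared length at most $\rho$ have measure $(\pi c(V,\mu)+o(1))\rho$ as $\rho\to0$. Counting with multiplicity is treated in §7.

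Regularity means the following, where $\mathcal N$ is the support of $\mu$. For small $\rho$ and $\kappa$, the surfaces with two saddle connections that are not $\mathcal N$-parallel (parallel on an open subset of $\mathcal N$), of squared lengths at most $\rho$ and $\kappa$, have measure $O(\rho\kappa)$. Masur and Smillie [MS] proved this for the Masur–Veech measure. Dozier [Do] has since proved it for all ergodic invariant probability measures on strata of translation surfaces.

**Theorem B.** *Let $M$ be a non-compact hyperbolic surface or orbifold of finite area, and let $M_{\rm cusp}$ be a union of disjoint horoball neighbourhoods of its cusps. For every base point and Lebesgue-almost every direction, the same limit for the excursions in $M_{\rm cusp}$ equals $\frac2\pi\operatorname{area}(M_{\rm cusp})/\operatorname{area}(M)$.*

Gadre's proof is the only proof of Theorem A that I know. It derives an effective ergodic theorem from exponential mixing. For general $\mu$, this is the theorem of Avila and Gouëzel [AG], which applies thanks to the classification of Eskin and Mirzakhani [EMi]. Simultaneous excursions are then controlled by the Eskin–Masur bound on the number of short saddle connections [EMa]. This takes a series of $L^1$ and $L^2$ estimates for truncated functions, first for the set of all saddle connections and then for general $V$.

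### What is new

We show that none of these ingredients is needed. Theorems A and B are special cases of the following statement.

Let $G=SL(2,\mathbb R)$ act measurably and ergodically on a standard probability space $(X,\mu)$, preserving $\mu$. Vectors are non-zero elements of $\mathbb R^2$, taken up to sign. A *locus* is a measurable assignment of a countable set $V(x)$ of pairwise non-parallel vectors to each $x\in X$, such that $V(gx)=gV(x)$. Put
$$N_\rho(x)=\#\{v\in V(x):|v|^2\le\rho\}.$$
Our only hypothesis on $V$ is
$$\mu(N_\rho\ge2)\le C_0\rho^2\qquad(\rho>0).\tag{R}$$
It is enough to check this for small $\rho$. Write
$$g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
Identify $SO(2)\backslash G$ with the upper half-plane, of curvature $-1$, by $SO(2)g\mapsto g^{-1}i$. The ray $\gamma_0(t)=SO(2)g_t$ has unit speed and ends at $0$. For fixed $\epsilon>0$, each vector $v$ defines a horoball
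$$H_v=\{SO(2)g:|gv|^2\le\epsilon\}.$$
For a unit-speed geodesic ray $\gamma$, the *excursion* $E_v(T)$ is the length of the nearest-point projection of $\gamma([0,T])\cap H_v$ to $\partial H_v$. It is non-decreasing in $T$. Once $\gamma$ has crossed $H_v$, it is the distance along $\partial H_v$ from the entry point to the exit point. Put
$$E^*(T)=\sum_{v\in V(x)}E_v(T)-\max_{v\in V(x)}E_v(T).$$

**Theorem 1.** *Let $V$ be a locus satisfying (R). Then $c=\lim_{\rho\to0}\mu(N_\rho\ge1)/(\pi\rho)$ exists and is finite. For each $\epsilon>0$, for almost every $x$, and for every ray $\gamma$ ending at $0$,*
$$\lim_{T\to\infty}\frac{E^*(T)}{T\log T}=2\epsilon c.$$

The main idea concerns the number of excursions of size at least $r$. We do not compare it with its mean, which would require a rate in the ergodic theorem. We compare it with twice the number of excursions of size at least $2r$ *along the same geodesic*. After smoothing, the discrepancy is a sum of differences of horocycle averages at geometrically spaced scales. Such differences are almost orthogonal for every measure-preserving flow. Telescoping in $r$ then reduces the problem to Birkhoff's theorem for a single integrable function.

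A second observation is that (R) by itself controls simultaneous excursions, by repeated bisection of a disc.

**Credits.** The scheme of truncating and showing that at most one term exceeds the truncation level is that of [DV] and [Ga]. The invariance argument for the Siegel–Veech formula is Veech's [Ve]. Counting excursions by Birkhoff's theorem follows [APT]. The $L^2$ part of Lemma 3 is the standard spectral proof of a square function inequality, as in [JOR]. Lemma 5 is in the spirit of Sullivan's quasi-independence argument [Su].

**Notation.** Throughout, $\|\cdot\|$ is the norm of $L^{3/2}(\mu)$, and $S_nf=\sum_{j=0}^{n-1}f\circ g_j$. Constants implied by $\ll$ depend only on $V$ and $\mu$. Replacing $V$ by $\epsilon^{-1/2}V$ replaces $c$ by $\epsilon c$, so we assume $\epsilon=1$.

The map $g_1$ is ergodic, by Mautner's argument. Indeed, conjugation by $g_{\pm n}$ contracts the upper and lower unipotent subgroups. So a $g_1$-invariant $L^2$ function is invariant under both, and they generate $G$.

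## 2. Counting short vectors

**Lemma 2.** *There is $c\in[0,\infty)$ such that, for every even Borel function $f\ge0$,*
$$\int_X\sum_{v\in V(x)}f(v)\,d\mu(x)=c\int_{\mathbb R^2}f.\tag{1}$$
*Moreover $\mu(N_\rho\ge1)=\pi c\rho+O(\rho^{4/3})$, and $\|N_\rho\|\ll\rho^{2/3}$ for $\rho\le3$.*

*Proof.* Up to sign, the disc $|v|^2\le\rho$ is a half-open sector of angle $\pi$. Bisect it repeatedly, obtaining $2^k$ half-open sectors at level $k\ge0$. For each of these sectors $J$, let $X_J$ be the event that $J$ contains at least two vectors of $V(x)$.

A sector of level $k$ lies in a rectangle centred at $0$ with half-sides $\sqrt\rho$ and $\pi2^{-k-1}\sqrt\rho$. Some element of $G$ maps this rectangle to a square, which lies in the disc $|v|^2\le\pi2^{-k}\rho$. By (R) and invariance, $\mu(X_J)\ll(2^{-k}\rho)^2$.

To separate $m$ distinct directions by bisection, one must split at least $m-1$ sectors that each contain two or more of them. Hence
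$$0\le N_\rho-\mathbf 1_{\{N_\rho\ge1\}}\le\sum_J\mathbf 1_{X_J},$$
and the triangle inequality gives
$$\big\|N_\rho-\mathbf 1_{\{N_\rho\ge1\}}\big\|\ll\sum_{k\ge0}2^k(2^{-k}\rho)^{4/3}\ll\rho^{4/3}.\tag{2}$$

In particular $N_\rho$ is integrable. So the left side of (1) defines a locally finite $G$-invariant measure on the homogeneous space $(\mathbb R^2\setminus\{0\})/\pm$. Such a measure is a multiple of Lebesgue measure, which proves (1). Thus $\int N_\rho\,d\mu=\pi c\rho$, and the other two claims follow from (2). ∎

By (1), almost surely $V(x)$ avoids the axes and has finitely many vectors in each bounded set. For $v=(a,b)$ with $b>0$, define its *slope*, *time* and *size* by
$$p_v=a/b,\qquad t_v=2\log b,\qquad w_v=1/|ab|=e^{-t_v}/|p_v|.$$
We will see in §6 that the excursion of $\gamma_0$ in $H_v$ starts near time $t_v$ and has length $w_v+O(1)$. In these coordinates
$$u_s(p,t)=(p+s,\,t),\qquad g_\tau(p,t)=(e^\tau p,\,t-\tau),$$
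and (1) says that $V(x)$ has mean density $c\,e^t\,dp\,dt$. In particular,
$$\int_X\#\{v\in V(x):0\le t_v<n,\ w_v\ge R\}\,d\mu=\frac{2cn}{R}.\tag{3}$$
Since $|g_\tau v|^2=e^{t_v}(e^\tau p_v^2+e^{-\tau})$, we also have
$$|p_v|\le e^{-\tau}\quad\Longrightarrow\quad|g_\tau v|^2\le2e^{t_v-\tau}.\tag{4}$$

## 3. The main estimate

For $r>0$, define box and tent kernels on $\mathbb R$ by
$$B_r=r\,\mathbf 1_{[-1/(2r),\,1/(2r)]},\qquad K_r(p)=(B_r*B_r)(p)=r(1-r|p|)_+.$$
The horocycle average
$$A_rf(x)=\int_{\mathbb R} B_r(s)f(u_sx)\,ds$$
is self-adjoint on $L^2$ and has norm at most $1$ on $L^1$, $L^{3/2}$ and $L^2$. Since $g_ju_s=u_{e^js}g_j$,
$$(A_rf)\circ g_j=A_{e^jr}(f\circ g_j).\tag{5}$$

**Lemma 3.** *Let $r\le r'\le2r$ and $D_j=A_{e^jr'}-A_{e^jr}$. For all $f_0,\dots,f_{n-1}\in L^{3/2}$,*
$$\Big\|\sum_jD_jf_j\Big\|\ll\Big(\sum_j\|f_j\|^{3/2}\Big)^{2/3}.$$

*Proof.* The map $(f_j)\mapsto\sum_jD_jf_j$ has norm at most $2$ from $\ell^1(L^1)$ to $L^1$. By the Riesz–Thorin theorem, it suffices to bound it from $\ell^2(L^2)$ to $L^2$. By duality, this amounts to
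$$\sum_j\|D_jf\|_{L^2}^2\ll\|f\|_{L^2}^2.\tag{6}$$
Apply the spectral theorem to the unitary group $f\mapsto f\circ u_s$. Then $A_r$ becomes multiplication by $\phi(\xi/r)$, where $\phi(z)=\sin(z/2)/(z/2)$. We have $|\phi(z)-1|\le|z|$ and $|\phi(z)|\le2/|z|$. So the multiplier of $D_j$ has modulus at most $6\min(z_j,1/z_j)$, where $z_j=e^{-j}|\xi|/r$. The $z_j$ form a geometric progression, so the sum of the squares of these bounds is at most an absolute constant. This gives (6). ∎

Define
$$Z_r(x)=\sum_{\substack{v\in V(x)\\0\le t_v<1}}e^{-t_v}B_r(p_v),\qquad Y_r(x)=\sum_{\substack{v\in V(x)\\0\le t_v<1}}e^{-t_v}K_r(p_v).$$
Thus $S_nY_r$ is $r$ times a weighted count of the vectors with time in $[0,n)$ and size at least about $r$. The formula for the mean density gives $\int Y_r\,d\mu=c$.

Since $u_s$ translates slopes and fixes times,
$$A_{r'}Z_r(x)=\sum_{\substack{v\in V(x)\\0\le t_v<1}}e^{-t_v}(B_r*B_{r'})(p_v)=A_rZ_{r'}(x).\tag{7}$$
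In particular $Y_r=A_rZ_r$.

**Proposition 4.** *For all $n\ge1$ and $r\ge1$,*
$$\|S_nY_r-S_nY_1\|\ll n^{2/3}r^{1/3}.$$
*Consequently $\|S_nY_r\|\ll n$ for $1\le r\le n$.*

*Proof.* By (4), $Z_r\le r\,N_{e/r}\circ g_{\log 2r}$. Lemma 2 therefore gives $\|Z_r\|\ll r^{1/3}$.

Let $r\le r'\le2r$. By (7), the cross terms cancel in
$$(A_{r'}-A_r)(Z_{r'}+Z_r)=Y_{r'}-Y_r.$$
By (5) and Lemma 3,
$$\|S_nY_{r'}-S_nY_r\|=\Big\|\sum_{j=0}^{n-1}D_j\big((Z_{r'}+Z_r)\circ g_j\big)\Big\|\ll n^{2/3}r^{1/3}.$$
Summing along $1,2,4,\dots,2^{\lfloor\log_2r\rfloor},r$ proves the first claim. The second follows because $\|S_nY_1\|\le n\|Z_1\|\ll n$. ∎

## 4. Two large excursions are unlikely

From now on, $R=R_n=n(\log n)^{4/5}$.

**Lemma 5.** *For large $n$, the probability that $V(x)$ contains two vectors with times in $[0,n)$ and sizes greater than $R$ is $\ll(\log n)^{-16/15}$.*

*Proof.* Let $v,v'$ be two such vectors, labelled so that $j=\lfloor t_v\rfloor\le k=\lfloor t_{v'}\rfloor$. Then
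$$|p_v|\le e^{-j}/R,\qquad|p_{v'}|\le e^{-k}/R.$$

*Near pairs: $e^{k-j}\le R^{1/4}$.* By (4), the element $g_{j+\log R}$ takes both vectors to vectors of squared length at most $6R^{-3/4}$. Apply (R) and sum over $j<n$. A near pair exists with probability $\ll nR^{-3/2}\le n^{-1/2}$.

*Far pairs: $e^{k-j}>R^{1/4}$.* Put $r=R^{3/4}$. For large $n$ we have $1\le r\le n$ and $4r\le R$. Let $\Omega$ be the event that some vector has time in $[0,n)$ and size at least $R/6$. By (3), $\mu(\Omega)\ll n/R$.

If $|s|\le1/(2e^kr)$, then $|s|\le e^{-j}/R$. So $u_sv$ has size at least $R/(2e)$, and $u_sx\in\Omega$. Also, $g_kv'$ contributes at least $R/(2e)$ to $Z_{R/2}(g_kx)$. Thus
$$A_{e^kr}\mathbf 1_\Omega(x)=1\qquad\text{and}\qquad Z_{R/2}(g_kx)\ge R/6.$$
By symmetry of the averages and (5), the probability that a far pair exists is at most
$$\frac6R\sum_{k=0}^{n-1}\int_X(A_{e^kr}\mathbf 1_\Omega)\,(Z_{R/2}\circ g_k)\,d\mu=\frac6R\int_\Omega S_n(A_rZ_{R/2})\,d\mu.$$
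The kernel $B_r*B_{R/2}$ is at most $r$. It is supported in $|p|\le3/(4r)$, where $K_r\ge r/4$. So (7) gives $A_rZ_{R/2}\le4Y_r$. By Hölder's inequality and Proposition 4, the probability is at most
$$\frac{24}R\,\mu(\Omega)^{1/3}\,\|S_nY_r\|\ll(n/R)^{4/3}=(\log n)^{-16/15}.\qquad∎$$

## 5. The sum of the sizes

Put
$$W_T=\{v\in V(x):0\le t_v<T,\ w_v\ge1/3\},\qquad U_n=\{v\in W_n:w_v\le R_n\}.$$

**Proposition 6.** *Fix $\theta>1$, and let $n\to\infty$ in $\mathcal S_\theta=\{\lfloor\theta^k\rfloor:k\ge1\}\cap[3,\infty)$. For almost every $x$:*

1. *$\#W_n=O(n)$;*
2. *$W_n\setminus U_n$ eventually has at most one element;*
3. *$\sum_{v\in U_n}w_v=(2c+o(1))\,n\log n$.*

*Proof.* We have $\#W_n=S_n(\#W_1)$, so the first claim follows from (3) and Birkhoff's theorem. The second follows from Lemma 5 and the Borel–Cantelli lemma.

For the third, we evaluate
$$F_n=2\int_1^{3R}S_nY_r\,\frac{dr}r$$
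in two ways. By Proposition 4 and Minkowski's inequality,
$$\|F_n-2\log(3R)\,S_nY_1\|\ll n^{2/3}R^{1/3}=n(\log n)^{4/15}.$$
Therefore
$$\int_X\sum_{n\in\mathcal S_\theta}\left|\frac{F_n-2\log(3R)\,S_nY_1}{n\log n}\right|^{3/2}d\mu\ll\sum_{n\in\mathcal S_\theta}(\log n)^{-11/10}<\infty,$$
so the summands tend to $0$ almost surely. Birkhoff's theorem gives $S_nY_1/n\to c$. Hence, almost surely,
$$F_n=(2c+o(1))\,n\log n.$$

On the other hand, $F_n$ is a sum over the vectors with $0\le t_v<n$. For such a vector, put $j=\lfloor t_v\rfloor$ and $\lambda=e^{j-t_v}\in(1/3,1]$. The slope of $g_jv$ has modulus $\lambda/w_v$, so $v$ contributes
$$2\lambda\int_1^{3R}\Big(1-\frac{r\lambda}{w_v}\Big)_+dr=2\int_\lambda^{3R\lambda}\Big(1-\frac y{w_v}\Big)_+dy.$$
This vanishes if $w_v<1/3$, lies in $[w_v-2,\,w_v]$ if $w_v\le R$, and never exceeds $6R$. By the first two claims, eventually
$$\Big|F_n-\sum_{v\in U_n}w_v\Big|\le2\,\#W_n+6R=o(n\log n).\qquad∎$$

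## 6. Proof of Theorem 1

The existence of $c$ is part of Lemma 2. Fix $x$ such that $V(x)$ avoids the axes, is finite in bounded sets, and satisfies Proposition 6 for every rational $\theta>1$. Almost every $x$ has these properties.

**Sizes and excursions.** We have
$$|g_tv|^2=\frac2{w_v}\cosh(t-t_v-\log w_v).$$
So the full geodesic $\gamma_0(\mathbb R)$ meets $H_v$ exactly when $w_v\ge2$, and then only at times in $[t_v,\ t_v+2\log w_v]$. Move $H_v$ to $\{\operatorname{Im}z\ge1\}$ by an isometry. The function $1/|gv|^2$ becomes $\operatorname{Im}z$, so the geodesic becomes a semicircle of radius $w_v/2$. Its complete excursion is therefore
$$\sqrt{(w_v^2-4)_+}=w_v+O(1).$$

Any ray ending at $0$ has the form $\gamma(t)=SO(2)g_th$, where $h(a,b)=g_\tau(a,\,b+\sigma a)$ for some real $\tau$ and $\sigma$. Its excursion in $H_v$ is that of $\gamma_0$ in $H_{hv}$, and
$$t_{hv}=t_v-\tau+2\log|1+\sigma p_v|,\qquad w_{hv}=w_v/|1+\sigma p_v|.$$
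Consider the vectors $v=(a,b)\in V(x)$ that lie in $W_\infty$ or whose horoball meets $\gamma$. They have $|a|\le\max(3,e^{-\tau/2})$. Since $V(x)$ is finite in bounded sets, $t_v\to\infty$ and $p_v\to0$ along them. So there is a constant $C$ such that, for all but finitely many $v\in V(x)$:

- **(i)** if $E_v(T)>0$, then $v\in W_{T+C}$;
- **(ii)** if $v\in W_\infty$, then $E_v(T)=E_v(\infty)$ for $T\ge t_v+2\log w_v+C$, and $E_v(\infty)=(1+o(1))w_v+O(1)$ as $t_v\to\infty$.

Each exceptional vector has $E_v(\infty)<\infty$, because $a\ne0$. Proposition 6 and (ii) now give, for $n\in\mathcal S_\theta$,
$$\Sigma_n:=\sum_{v\in U_n}E_v(\infty)=(2c+o(1))\,n\log n.$$

**All times $T$.** For large $T$, let $n$ be the smallest element of $\mathcal S_\theta$ with $n\ge\theta T$. Let $m$ be the largest with $m\le T/\theta$.

By (i), all excursions up to time $T$, apart from the exceptional ones, come from $W_n$. At most one vector of $W_n$ lies outside $U_n$. Removing the largest excursion removes at least as much as removing that one, so
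$$E^*(T)\le\Sigma_n+O(1).$$

By (ii), all non-exceptional excursions from $U_m$ are complete by time $m+2\log R_m+C\le T$. Each has length $O(R_m)$, and at most one of them is removed. So
$$E^*(T)\ge\Sigma_m-O(R_m).$$

Since $R_m=o(m\log m)$, every limit point of $E^*(T)/(T\log T)$ lies in $[2c\theta^{-2},\,2c\theta^2]$. Letting $\theta\downarrow1$ proves the theorem. ∎

## 7. Gadre's theorems

*Proof of Theorem A.* Let $X$ be the stratum, and keep the shortest vector of $V(q)$ in each direction. This gives a locus whose horoballs $H_v$ are those of Theorem A. Non-parallel saddle connections are not $\mathcal N$-parallel, so regularity with $\kappa=\rho$ gives (R). The constant $c$ of Theorem 1 is $c(V,\mu)$.

Under the parametrisation $SO(2)g\mapsto SO(2)gq$ of the Teichmüller disc, $\gamma_0$ is the Teichmüller ray of $q$. The Teichmüller metric has curvature $-4$, so passing to it halves both times and excursions. This does not change the limit of $E^*(T)/(T\log T)$, and Theorem 1 gives the result. ∎

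*Proof of Theorem B.* Write $M=\Gamma\backslash\mathbb H^2$ with $\Gamma<G$ a lattice, and take $\epsilon=1$. The lifts of the cusp neighbourhoods are the horoballs $H_v$, for $v$ in a $\Gamma$-invariant set $V_0$ of pairwise non-parallel vectors. Put $X=G/\Gamma$ and $V(g\Gamma)=gV_0$.

Since the horoballs have disjoint interiors, $N_\rho\le1$ for $\rho<1$, so (R) holds. By (1),
$$\pi c=\int N_1\,d\mu=\frac{\operatorname{area}(M_{\rm cusp})}{\operatorname{area}(M)}.$$
Apply Theorem 1 at $x=g\Gamma$, and move the picture by the isometry $g^{-1}$, which takes $H_{gv}$ to $H_v$. For almost every $g$, the limit is $2c$ along every ray ending at $g^{-1}\cdot0$. These endpoints form a set of full Lebesgue measure. ∎

In this setting [Ga] measures excursions in the path metric of the complement of the horoballs. That agrees with our definition. Each horocycle lies in the complement of the open horoballs, and nearest-point projection onto a horoball does not increase the length of paths.

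**Multiplicities.** One may instead count parallel saddle connections separately, with $c$ defined by (1). The number in one direction is bounded by a constant $L$ depending on the stratum. The limit is again $2\epsilon c$, provided that the excursions belonging to one direction are added together and treated as a single term.

The proof is the same, with (R) and Lemma 5 read as statements about non-parallel pairs. Formula (1) and the bound on $\|N_\rho\|$ still hold, because $N_\rho$ is at most $L$ times the count of directions. In §§5–6, the set $W_n\setminus U_n$ eventually lies in one direction, and the error terms $6R$ and $O(R_m)$ are multiplied by $L$.
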